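\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\beq{\begin{equation}}
\newcommand\eeq{\end{equation}}
\def\Re{{\rm Re}\,}
\def\Tr{{\rm Tr}\,}
\def\hs{\hat\sigma}
\def\sq{\sigma_{\bar qq}}
\def\eps{\varepsilon}
\def\cC{{\cal C}}
\def\cA{{\cal A}}
\def\cN{{\cal N}}
\def\cW{{\cal W}}

\begin{document}

\title{Gribov inelastic shadowing at any energy:\\
positivity and exact error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dipole representation sums Gribov inelastic corrections in closed form
when the dipoles are frozen. We show that this sum controls the corrections
at all energies. For oscillator wave functions of a meson or a three-quark
baryon, and any saturating dipole cross section with a non-negative spectrum
of exchanged momenta, every chain of diffractive transitions contributes a
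positive weight times its longitudinal phase. Hence the Gribov correction never
exceeds its frozen value. Moreover, the largest error of a truncated
calculation in the hadronic representation, over all energies, equals its
deficit from the frozen formula. These results hold to all orders in opacity
and for any nuclear density. They extend to the shadowing of transverse photons
with massless quarks and of soft gluons. For longitudinal photons the frozen
value can be exceeded.
\end{abstract}

\maketitle

\section{Introduction}

In Glauber's theory \cite{glauber} a hadron keeps its identity while it
crosses a nucleus. Gribov \cite{gribov} pointed out that a fast hadron can be
diffractively excited on one nucleon and restored on another. There are two
ways to calculate this effect. In the hadronic representation the longitudinal
phases are explicit, and the lowest order term is fixed by data up to the
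absorption of the excited state \cite{kk}. The higher terms contain
transitions between excited states, whose sizes and signs are not measured.
In the dipole representation \cite{zkl} all orders are summed at once, provided
that the energy is high enough to freeze the dipole size.
Kopeliovich \cite{source} compares the two methods and applies the second to
hadron-nucleus cross sections, deep-inelastic scattering (DIS) and gluon
shadowing. He regards the uncertainties of the first as apparently incurable.

At finite energy one has to solve an evolution equation for the dipole. This
has been done analytically for a quadratic dipole cross section
\cite{kz,krt,kst}, and numerically for realistic ones \cite{nemchik,kno}.
For dijet production in DIS the expansion about the frozen limit has recently
reached second order, in the quadratic approximation \cite{adr}.
The convergence of the hadronic series has been tested numerically in a finite
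matrix model \cite{harrington}. To our knowledge, these studies give neither an
all-order inequality between the finite-energy and frozen amplitudes, nor
a sharp bound on the terms dropped in the hadronic representation.

We obtain both, for a class of models which contains the Gaussian wave
functions and the saturated cross section of Ref.~\cite{source}. The main
results are the positive representation (\ref{rep}), the bound (\ref{bound})
and the error formula (\ref{error}). They turn the frozen formula from a
high-energy limit into an exact measure of the accuracy of a calculation at any
energy. Photons and gluons are treated in Sects.~\ref{dis} and \ref{glue}.

\section{From frozen dipoles to finite energy}

\subsection{Evolution equation}

Let the nuclear density $\rho_A(b,z)\geq0$ be bounded and fall off at least
exponentially. At fixed impact parameter $b$ we write $\rho(z)=\rho_A(b,z)$ and
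\beq
\tau(z_1,z_2)=\frac12\int_{z_1}^{z_2}dz\,\rho(z),\qquad
\tau_-(z)=\tau(-\infty,z),\qquad \tau_+(z)=\tau(z,\infty).
\eeq
Thus $\tau=\tau_-+\tau_+$ is one half of the nuclear thickness $T_A(b)$.
As in Ref.~\cite{source}, we use the optical approximation and neglect the
real part of the dipole-nucleon amplitude. A hadron $h$ of energy $E$ then
evolves according to
\beq
\frac{\partial}{\partial z}G(z,z')=
-\left[\,i\,\frac{\hat M^2-m_h^2}{2E}+\frac12\,\rho(z)\,\hs\right]G(z,z'),
\qquad G(z',z')=1,
\label{evol}
\eeq
where $\hat M^2$ is the mass operator and $\hs$ is multiplication by the
dipole cross section. The elastic $S$-matrix and the total cross section are
\beq
S(E)=\la h|G(\infty,-\infty)|h\ra,\qquad
\sigma^{hA}_{tot}=2\int d^2b\,\bigl[1-\Re S(E)\bigr].
\eeq
The Glauber and frozen approximations read
\beq
S_{Gl}=e^{-\tau\sigma_h},\qquad S_{fr}=\la e^{-\tau\hs}\ra ,
\label{frozen}
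\eeq
where $\la\ldots\ra=\la h|\ldots|h\ra$ and $\sigma_h=\la\hs\ra$.

The dipole cross section may itself depend on energy. It is always taken at
the collision energy under study, also in Eq.~(\ref{frozen}). Variation of $E$
below, including the limit $E\to\infty$, refers to the explicit $E$ in
Eq.~(\ref{evol}) at this fixed $\hs$.

\subsection{Wave functions and dipole cross section}\label{model}

We describe the hadron by $d$ relative transverse vectors
$y=(\vec y_1,\ldots,\vec y_d)$, with $d=1$ for a meson and $d=2$ for a baryon.
The interquark separations are linear combinations of the $\vec y_j$.
We make two assumptions.

(i) The mass eigenstates are those of an isotropic oscillator,
\beq
h(y)=\pi^{-d/2}e^{-y^2/2},\qquad
\cN=\frac14\left(-\Delta_y+y^2-2d\right),\qquad
\hat M^2=\sum_{n\geq0}M_n^2P_n .
\label{osc}
\eeq
Forward scattering involves only the space ${\cal H}_0$ of functions invariant
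under a simultaneous rotation of all $\vec y_j$. On this space $\cN$ has the
eigenvalues $n=0,1,\ldots$, with projectors $P_n$. We set $M_0=m_h$.
A quadratic potential gives $M_n^2=m_h^2+n\Omega$, but arbitrary masses
$M_n\geq m_h$ are allowed. The width and the masses may depend on the
light-cone momentum fractions, since averaging over these with a positive
weight preserves our bounds.

(ii) The $\bar qq$ cross section has a non-negative spectrum of exchanged
momenta,
\beq
\sq(r)=\int d^2\kappa\,w(\kappa)\left(1-e^{i\vec\kappa\cdot\vec r}\right),
\qquad w\geq0,\qquad \sigma_0=\int d^2\kappa\,w(\kappa)<\infty .
\label{w}
\eeq
For a baryon we take $\hs=\frac12\sum_{i=1}^3\sq(r_i)$, as in
Ref.~\cite{source}.

In perturbative language $w\geq0$ is positivity of the unintegrated gluon
density. The saturated cross section \cite{gbw,kst} used in Ref.~\cite{source},
\beq
\sq(r)=\sigma_0\left(1-e^{-r^2/R_0^2}\right),
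\label{sat}
\eeq
has $w=(\sigma_0R_0^2/4\pi)\,e^{-\kappa^2R_0^2/4}$. The Gaussian proton wave
function used there has the form $h(y)$.

Assumption (ii) implies
\beq
\hs=\bar\sigma-J(y),\qquad J(y)=\int\mu(dk)\,e^{ik\cdot y},
\label{J}
\eeq
where $\mu$ is a positive measure on $\mathbb R^{2d}$, invariant under
simultaneous rotations. Its total mass is $\bar\sigma=\sigma_0$ for a meson and
$\bar\sigma=3\sigma_0/2$ for a baryon. In particular $J$ is real,
$|J|\leq\bar\sigma$ and $\hs\geq0$. The next section uses only
Eqs.~(\ref{osc}) and (\ref{J}), and is valid for every $d$.

\section{Positivity of diffractive transitions}

\subsection{The dipole wave function as a density matrix}

The function $J$ can change sign, the excited states have nodes, and the
baryon levels are degenerate. The sign of a product of transition amplitudes is
therefore not evident. To find it we construct a closed convex cone
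$\cC\subset{\cal H}_0$ with three properties:
\begin{itemize}
\item[(a)] $h\in\cC$, and $\la g|f\ra\geq0$ for all $f,g\in\cC$;
\item[(b)] each $P_n$ maps $\cC$ into itself;
\item[(c)] multiplication by any function of the form $J$ in Eq.~(\ref{J})
maps $\cC$ into itself.
\end{itemize}

Introduce $d$ auxiliary oscillators $a_j$, the complex coordinates
$\xi_j=y_{j1}+iy_{j2}$, and the displacement operator
$D(\xi)=\exp(\xi\cdot a^\dagger-\bar\xi\cdot a)$. To an operator $X$ on the
auxiliary Fock space assign the wave function
\beq
f_X(y)=\pi^{-d/2}\,\Tr\bigl[X\,D(\xi)\bigr].
\label{weyl}
\eeq
It is a standard fact \cite{cg} that this map extends to a unitary map from
the Hilbert-Schmidt operators onto $L^2(\mathbb R^{2d})$, so that
$\la f_X|f_{X'}\ra=\Tr X^\dagger X'$. The projector $|0\ra\la0|$ is mapped
to $h$.

To identify the levels, consider the generating function
\beq
Z=\la0|e^{s\cdot a}D(\xi)\,e^{t\cdot a^\dagger}|0\ra
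=\exp\left(-\tfrac12|\xi|^2+s\cdot\xi-t\cdot\bar\xi+s\cdot t\right).
\eeq
Using $\Delta_y=4\,\partial_\xi\cdot\partial_{\bar\xi}$ one finds
\beq
\cN Z=\left(s\cdot t+\tfrac12\,s\cdot\xi-\tfrac12\,t\cdot\bar\xi\right)Z
=\tfrac12\left(s\cdot\partial_s+t\cdot\partial_t\right)Z .
\eeq
A rotation $\xi\to e^{i\theta}\xi$ is equivalent to $s\to e^{i\theta}s$,
$t\to e^{-i\theta}t$. Hence, if the auxiliary states $|m\ra$ and $|m'\ra$
contain $n$ and $n'$ quanta, the image of $|m\ra\la m'|$ has $\cN=(n+n')/2$ and
angular momentum $n'-n$. It follows that ${\cal H}_0$ corresponds to the
operators $X=\bigoplus_nX_n$ which are block diagonal in the number of quanta,
and that $P_n$ selects the block $X_n$.

We define $\cC$ as the image of the positive semidefinite block diagonal
operators. Property (a) holds because the trace of a product of two positive
operators is non-negative. Property (b) holds because a diagonal block of a
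positive operator is positive. For (c) we use
$D^\dagger(\eta)D(\xi)D(\eta)=e^{\xi\cdot\bar\eta-\bar\xi\cdot\eta}D(\xi)$.
With $\eta_j=-i(k_{j1}+ik_{j2})/2$ the factor on the right is $e^{ik\cdot y}$.
Therefore
\beq
Jf_X=f_{X'},\qquad X'=\int\mu(dk)\,D(\eta)\,X\,D^\dagger(\eta).
\label{channel}
\eeq
The operator $X'$ is positive if $X$ is. It is block diagonal because $Jf_X$ is
rotationally invariant. This completes the construction.

For a meson each block is one-dimensional, and Eq.~(\ref{channel}) gives the
diffraction matrix
\beq
\sigma_{nm}=\sigma_0\,\delta_{nm}-\int\mu(dk)\,\bigl|\la n|D(\eta)|m\ra\bigr|^2 .
\eeq
Its off-diagonal elements are non-positive and its rows sum to zero. Thus
$-\hs$ generates a Markov chain on the resonances. The vanishing row sums are
the known color transparency sum rules \cite{nikolaev}. Negative off-diagonal
amplitudes were postulated in generalized vector dominance \cite{frs}.
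The one-mode positivity is also familiar in the theory of Laguerre polynomials
\cite{km,koornwinder}. The cone $\cC$ carries it over to the degenerate levels
of a baryon.

\subsection{Sum over excitation histories}

Insert Eq.~(\ref{J}) in Eq.~(\ref{evol}) and expand in $J$, keeping
$\bar\sigma$ in the exponent. The series converges because $J$ is bounded.
Resolving each free propagator into levels, we get
\begin{align}
\la g|G(z'',z')|f\ra&=e^{-\bar\sigma\tau(z',z'')}\sum_{k=0}^\infty\
\int\limits_{z'<z_1<\dots<z_k<z''}\ \prod_{l=1}^k\frac{\rho(z_l)\,dz_l}{2}
\nonumber\\
&\quad\times\sum_{n_0,\ldots,n_k}
\la g|P_{n_k}JP_{n_{k-1}}\cdots JP_{n_0}|f\ra\;e^{-iY/2E},
\label{dyson}\\
Y&=\int_{z'}^{z''}dz\,\bigl(M^2_{n(z)}-m_h^2\bigr).
\nonumber
\end{align}
Here $n(z)$ is the level occupied at the point $z$. We call the set of
collision points and levels a history.

Let $f,g\in\cC$. By (b) and (c) the vector $P_{n_k}J\cdots JP_{n_0}f$ belongs to
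$\cC$. By (a),
\beq
\la g|P_{n_k}JP_{n_{k-1}}\cdots JP_{n_0}|f\ra\geq0 .
\label{pos}
\eeq
The sum of these numbers over the levels is
$\la g|J^k|f\ra\leq\bar\sigma^k\|f\|\|g\|$. So Eq.~(\ref{dyson}) converges
absolutely and defines a positive measure $\cW$ on histories,
\beq
\la g|G(z'',z')|f\ra=\int d\cW\,e^{-iY/2E},\qquad
\int d\cW=\la g|e^{-\tau(z',z'')\hs}|f\ra .
\label{W}
\eeq
The measure depends neither on $E$ nor on the masses. Its total weight is the
frozen amplitude.

\section{Hadron-nucleus cross sections}

\subsection{The frozen limit as a bound}

Set $f=g=h$ and extend the interval to the whole line. Each history has a
finite $Y$, since $n_0=n_k=0$. The histories which never leave the ground state
have $Y=0$ and the total weight $e^{-\bar\sigma\tau}e^{\tau\la J\ra}=S_{Gl}$.
Denoting by $\Lambda$ the distribution of $Y$ over all other histories, we
arrive at
\beq
S(E)=S_{Gl}+\int d\Lambda(Y)\,e^{-iY/2E},\qquad d\Lambda\geq0,\qquad
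\int d\Lambda=S_{fr}-S_{Gl}.
\label{rep}
\eeq
The all-order Gribov correction is thus its frozen value multiplied by the
characteristic function of a probability distribution. In particular,
\beq
|S(E)-S_{Gl}|\leq S_{fr}-S_{Gl}
\label{bound}
\eeq
at every energy and impact parameter. The bound is sharp, because
$S(E)\to S_{fr}$ as $E\to\infty$.

It follows that $|S(E)|\leq S_{fr}\leq1$. Therefore the total cross section,
the elastic one $\int d^2b\,|1-S|^2$, and the inelastic one
$\int d^2b\,(1-|S|^2)$ are each at least as large as for frozen dipoles.

\subsection{Accuracy of the hadronic representation}

Let $\cA$ be any measurable set of histories, and let $S_\cA(E)$ be the
corresponding part of the series. The omitted histories have positive weights
adding up to $S_{fr}-S_\cA(\infty)$. Their phase factors have modulus one and
tend to one as $E\to\infty$. Hence
\beq
\sup_{E>0}\,\bigl|S(E)-S_\cA(E)\bigr|=\la e^{-\tau\hs}\ra-S_\cA(\infty).
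\label{error}
\eeq
The right-hand side requires only the frozen formula and the transitions which
were kept. No omitted amplitude or mass has to be calculated. Two choices of
$\cA$ are of particular interest.

First, keep the histories with at most one excursion from the ground state,
spent on a single level. With $\tau_{12}=\tau(z_1,z_2)$ and
$q_n=(M_n^2-m_h^2)/2E$ this gives
\begin{align}
S_\cA(E)&=S_{Gl}+\frac14\int\limits_{z_1<z_2}dz_1dz_2\,\rho(z_1)\rho(z_2)\,
e^{-\sigma_h(\tau-\tau_{12})}
\nonumber\\
&\quad\times\sum_{n\geq1}
\la h|\hs P_n\,e^{-\tau_{12}P_n\hs P_n}P_n\hs|h\ra\,e^{-iq_n(z_2-z_1)} .
\label{kkform}
\end{align}
The Karmanov-Kondratyuk formula \cite{kk} results if $P_n\hs P_n$ is replaced
by $\sigma_h$. Equation~(\ref{kkform}) contains the actual absorption of the
excited state, and Eq.~(\ref{error}) bounds all the higher orders.

Second, keep the histories with $n(z)\leq N$ everywhere. Their sum $S_N(E)$ is
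the solution of Eq.~(\ref{evol}) with $\hs$ replaced by the finite matrix
$\hs_N=\Pi\hs\Pi$, where $\Pi=P_0+\dots+P_N$. Then
\beq
\left|\sigma_{tot}^{hA}(E)-2\int d^2b\,\bigl[1-\Re S_N(E)\bigr]\right|
\leq2\int d^2b\;\delta_N,\qquad
\delta_N=\la e^{-\tau\hs}\ra-\la e^{-\tau\hs_N}\ra .
\label{encl}
\eeq
Every history has a highest level, so $\delta_N$ decreases to zero. Its
integral does too, since $\delta_N\leq1-S_{Gl}\leq\tau\sigma_h$.
Thus finite systems of coupled channels enclose the exact cross section from
both sides, with a width which tends to zero uniformly in $E$.

The optical approximation is not essential for these results. For $A$
independent nucleons, $G$ is an ordered product of $A$ factors $1-\tau\hs/A$,
separated by free propagators and averaged over their positions with the weight
$\prod_l\rho(z_l)/T_A$. If $\bar\sigma\tau\leq A$, each factor
$(1-\bar\sigma\tau/A)+\tau J/A$ preserves $\cC$. Equations (\ref{rep}),
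(\ref{bound}), (\ref{error}) and (\ref{encl}) then hold with each exponential
$e^{-\tau\sigma}$ replaced by $(1-\tau\sigma/A)^A$.

\subsection{Rate of convergence}

For the cross section (\ref{sat}) one can bound $\delta_N$ in advance.
Consider a meson or a symmetric three-quark proton, and put
$\gamma=\la r^2\ra/R_0^2$, where $r$ is an interquark separation.

Use the opacity $t=\tau_-(z)$ as the coordinate. Classify the omitted histories
by the first jump to a level above $N$, at $t_1$, and the last jump down from
such a level, at $t_2$. This gives
\beq
\delta_N=\int\limits_{0<t_1<t_2<\tau}dt_1dt_2\,
\la\phi(\tau-t_2)|e^{-(t_2-t_1)\hs}|\phi(t_1)\ra
\leq\left(\int_0^\tau dt\,\|\phi(t)\|\right)^2 ,
\eeq
where $\phi(t)=(1-\Pi)Je^{-t\hs_N}h\in\cC$. Replacing $\hs_N$ by $\hs$ adds
further histories, and so adds to $\phi$ a vector of $\cC$. By (a) this cannot
decrease the norm. Expanding in $J$ we obtain
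\beq
\int_0^\tau dt\,\|\phi(t)\|\leq\sum_{k\geq1}c_k\,
\bigl\|(1-\Pi)(J/\bar\sigma)^kh\bigr\|,\qquad
c_k=\int_0^{\bar\sigma\tau}dt\,\frac{t^{k-1}e^{-t}}{(k-1)!}.
\eeq

The function $(J/\bar\sigma)^k$ is a convex combination of Gaussians
$\exp(-\sum B_{ij}\,\vec y_i\cdot\vec y_j)$, with $B\geq0$ and
$\Tr B=k\gamma$. An orthogonal transformation of the $\vec y_j$, which commutes
with $\Pi$, brings $B$ to diagonal form with eigenvalues $g_j\leq k\gamma$.
The generating function of the Laguerre polynomials gives
\beq
e^{-g_jy_j^2}=(1-u_j)\sum_{m\geq0}u_j^m\,L_m(y_j^2),\qquad
u_j=\frac{g_j}{1+g_j}\leq u=\frac{k\gamma}{1+k\gamma}.
\eeq
The states $h\prod_jL_{m_j}(y_j^2)$ are orthonormal and lie on the levels
$\sum_jm_j$. Also $\sum_{m\geq l}(1-u_j)^2u_j^{2m}\leq u^{2l}$. For $d=1$ the
squared norm above level $N$ is therefore at most $u^{2N+2}$. For $d=2$ the
same bound applies to each of the $N+2$ cases $m_1=0,\ldots,N$ and $m_1>N$.
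Altogether,
\beq
\sup_{E>0}|S(E)-S_N(E)|=\delta_N\leq(N+2)^{d-1}
\left[\sum_{k\geq1}c_k\left(\frac{k\gamma}{1+k\gamma}\right)^{N+1}\right]^2 .
\label{rate}
\eeq
For any $c>0$ one has
$u^{N+1}\leq e^{-(N+1)/(1+k\gamma)}\leq e^{c^2(1+k\gamma)-2c\sqrt{N+1}}$.
Since $c_k\leq(\bar\sigma\tau)^k/k!$, the error falls faster than every
exponential of $\sqrt N$.

\subsection{Approach to the frozen limit}

Equation~(\ref{rep}) also bounds the error of the frozen formula itself. Take
$M_n^2=m_h^2+n\Omega$ and assume $\int d^2\kappa\,\kappa^2w<\infty$, which is
true for Eq.~(\ref{sat}). Summing the series on the three intervals cut by
$z<z'$, we find that the histories with $n(z)=n$ and $n(z')=n'$ have the weight
\beq
\la h|e^{-\tau_+(z')\hs}P_{n'}\,e^{-\tau(z,z')\hs}P_n\,e^{-\tau_-(z)\hs}|h\ra .
\label{marg}
\eeq
Direct differentiation gives
\beq
\cN e^{-t\hs}h=t\,(U-tV)\,e^{-t\hs}h,\qquad
U=\tfrac14\left(\Delta_y\hs-2y\cdot\nabla_y\hs\right),\qquad
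V=\tfrac14|\nabla_y\hs|^2 .
\eeq
Multiply Eq.~(\ref{marg}) by $2\Omega^2nn'$, sum over the levels and integrate
over $z<z'$. The result is the second moment $\Lambda_2=\int d\Lambda\,Y^2$,
expressed as an average over frozen dipoles,
\beq
\Lambda_2=2\Omega^2\int\limits_{z<z'}dz\,dz'\,\tau_-(z)\,\tau_+(z')\,
\Bigl\la\bigl[U-\tau_-(z)V\bigr]\bigl[U-\tau_+(z')V\bigr]e^{-\tau\hs}\Bigr\ra .
\eeq
The inequalities $0\leq1-\cos\theta\leq\theta^2/2$ now give
\beq
0\leq\sigma^{hA}_{tot}(E)-\sigma^{hA}_{tot}\Big|_{fr}
\leq\frac1{4E^2}\int d^2b\;\Lambda_2 .
\eeq
The upper bound holds at all $E$. By dominated convergence it is also the exact
leading term at large $E$.

\section{Deep-inelastic scattering}\label{dis}

In the path integral approach \cite{krt,kst,source} the $\bar qq$ component of
a photon of energy $\nu$ and virtuality $Q^2$ gives
$\sigma^{\gamma^*A}=A\sigma^{\gamma^*N}-\Delta\sigma$, with
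\beq
\Delta\sigma=\frac12\,\Re\int d^2b\int_0^1d\alpha
\int\limits_{z_1<z_2}dz_1dz_2\,\rho(z_1)\rho(z_2)\,K,\qquad
K=\la f|G(z_2,z_1)|f\ra .
\label{dsig}
\eeq
The vertex $f=\sigma\Psi$ is the photon wave function multiplied by
$\sigma=\sq$. The Green function obeys Eq.~(\ref{evol}) with
$(\hat M^2-m_h^2)/2E$ replaced by $H/2p$, where
\beq
H=-\Delta_r+\eps^2+\omega^2r^2,\qquad p=\nu\alpha(1-\alpha),\qquad
\eps^2=\alpha(1-\alpha)Q^2+m_q^2 .
\eeq
Free quarks have $\omega=0$, and the potential of Ref.~\cite{kst} has
$\omega>0$. Different partial waves do not interfere.

We call a function $\int\lambda(dg)\,e^{-gr^2}$, with a positive measure
$\lambda$ on $g\geq0$, a Gaussian mixture. A product of mixtures is a mixture.
From now on we assume that $\sigma_0-\sigma(r)$ is a mixture, with measure
$\lambda_0$. This covers Eq.~(\ref{sat}). It also covers the screened Coulomb
form $\sigma_0[1-\kappa_0rK_1(\kappa_0r)]$, because
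\beq
\kappa_0rK_1(\kappa_0r)=\int_0^\infty dt\,e^{-t-\kappa_0^2r^2/4t}.
\label{K1}
\eeq
Color transparency, $\sigma(0)=0$, then implies that
\beq
\frac{\sigma(r)}{r^2}=\int\lambda_0(dg)\int_0^gdg'\,e^{-g'r^2}
\label{ct}
\eeq
is a mixture too.

\subsection{Positive vertices}

We call a square integrable vertex positive if, up to a constant factor,
\beq
f=r^\ell e^{\pm i\ell\varphi}F(r),\qquad F(r)=e^{-\omega r^2/2}\chi(r),
\label{vertex}
\eeq
where $\chi$ is a Gaussian mixture and $\ell\geq0$ is an integer.
The two-dimensional Laplacian acts on $F$ as $F''+(2\ell+1)F'/r$, and the norm
has the weight $r^{2\ell+1}dr$. We can therefore regard $F$ as a radial wave
function in $2d$ dimensions, with $d=\ell+1$.

If $\omega>0$, the substitution $y=\sqrt\omega\,r$ gives
$H=\eps^2+2d\omega+4\omega\cN$. A mixture restricted to $g\leq g_0$ is of the
form $J$ in Eq.~(\ref{J}). By (c) the corresponding $F$ belongs to $\cC$.
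The cone is closed, so the restriction can be removed, and Eq.~(\ref{W})
applies.

If $\omega=0$, we write the series (\ref{dyson}) in the $2d$-dimensional
momentum space, where $H=k^2+\eps^2$ is diagonal. The operator
$J=\sigma_0-\sigma$ is convolution with a positive measure. The Fourier
transform of $F$ is non-negative, since this is true of each Gaussian. Thus
every history $k(z)$ again has a positive weight. This is the usual random walk
in transverse momentum \cite{migdal,wiedemann}, with the angular factor of the
vertex absorbed into the number of dimensions.

In both cases $Y$ is the integral of the eigenvalue of $H$ along the history.
We conclude that for a positive vertex
\beq
K=\int d\Lambda_{12}(Y)\,e^{-iY/2p},\qquad d\Lambda_{12}\geq0,\qquad
\int d\Lambda_{12}=K_{fr}\equiv\int d^2r\,|f|^2e^{-\tau_{12}\sigma}.
\label{Krep}
\eeq
The measure $\Lambda_{12}$ does not depend on $p$, and is supported on
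\beq
Y\geq\bigl[\eps^2+2(\ell+1)\omega\bigr](z_2-z_1).
\label{supp}
\eeq
The error formula (\ref{error}) holds for $K$ by the same argument as before.

\subsection{Transverse photons}

The part of the transverse photon which conserves quark helicity is a $P$-wave,
$\Psi_1\propto e^{\pm i\varphi}r^{-1}e^{-\omega r^2/2}\chi_1(r)$. For free
quarks $\chi_1=\eps rK_1(\eps r)$, which is a mixture by Eq.~(\ref{K1}).
For interacting quarks, integration by parts in Eq.~(22) of Ref.~\cite{kst}
gives
\beq
\chi_1(r)=\int_0^\infty dt\,\exp\left\{-t-\frac{\omega r^2}2
\left[\coth\frac{2\omega t}{\eps^2}-1\right]\right\},
\eeq
which is again a mixture. By Eq.~(\ref{ct}) the vertex $\sigma\Psi_1$ is
positive, with $\ell=1$ and $\chi=\chi_1\sigma/r^2$. Hence $|K|\leq K_{fr}$.
The integrals of $K_{fr}$ over $z_1$ and $z_2$ are elementary, and the $P$-wave
part of Eq.~(\ref{dsig}) obeys
\beq
|\Delta\sigma_1|\leq2\int d^2b\int_0^1d\alpha\int d^2r\,|\Psi_1|^2
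\left(\tau\sigma-1+e^{-\tau\sigma}\right).
\label{disbound}
\eeq
The right-hand side is the shadowing of frozen dipoles. For massless quarks the
$P$-wave is the whole transverse photon. The frozen formula is then a lower
bound on $\sigma_T^{\gamma^*A}$ at every $\nu$ and $Q^2$.

\subsection{Longitudinal photons}\label{long}

The longitudinal photon and the quark mass term of the transverse one are
$S$-waves. For free quarks $\Psi_0\propto K_0(\eps r)$, which is a mixture.
The interacting wave function, Eq.~(21) of Ref.~\cite{kst}, also has the form
(\ref{vertex}). The vertex $\sigma\Psi_0$ is therefore the difference of two
positive ones, $\sigma_0\Psi_0$ and $(\sigma_0-\sigma)\Psi_0$. The weight of
each history is bounded in modulus by its weight for their sum,
$(2\sigma_0-\sigma)\Psi_0$. So the error of any truncation is still bounded at
all energies, now by the frozen deficit calculated with this sum.

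The analogue of Eq.~(\ref{disbound}), however, fails at fixed $\alpha$ and $b$.
Take free quarks, the cross section (\ref{sat}), and two layers with opacities
$\tau_1$ and $\tau_2$ at a distance $L$. When the layers are made thin, the
dipole is frozen inside each of them. The frozen shadowing minus the exact one
then tends to
\beq
2\,\bigl\la(1-e^{-\tau_2\sigma})\Psi_0\bigr|\,1-\cos tH\,
\bigl|(1-e^{-\tau_1\sigma})\Psi_0\bigr\ra,\qquad t=L/2p .
\eeq
Divide by $\tau_1$ and let $\tau_1\to0$, $\tau_2\to\infty$. Up to a positive
factor the limit is
\beq
\int d^2k\;\frac{1-\cos t(k^2+\eps^2)}{k^2+\eps^2}
\left[\frac{\sigma_0}{k^2+\eps^2}
-\int\frac{d^2\kappa\;w(\kappa)}{(\vec k-\vec\kappa)^2+\eps^2}\right].
\eeq
The first term is at most $\pi^2\sigma_0t/2$. In the second term the integral
over $\kappa$ diverges at every $k$ as $\eps\to0$. By Fatou's lemma the whole
expression tends to $-\infty$ at fixed $t$. For small $\eps$ there are thus
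layers of finite width and opacity which shadow more than the frozen formula
predicts. The bounds (\ref{bound}) and (\ref{disbound}) depend on the form of
the wave function, and do not follow from unitarity and $w\geq0$ alone.

\section{Gluon shadowing}\label{glue}

A soft gluon radiated by a valence quark has the wave function \cite{kst}
\beq
\Psi_{qg}\propto\frac{\vec e\cdot\vec r}{r^2}\,e^{-r^2/2r_0^2}.
\eeq
It propagates with $H=-\Delta_r+r^2/r_0^4$, and $p$ is now the gluon energy.
In this section $\sigma=\frac94\sq$, with $\sq$ from Eq.~(\ref{sat}).
The vertex $\sigma\Psi_{qg}$ is positive, with $\ell=1$, $\omega=1/r_0^2$ and
$\chi=\sigma/r^2$. So $|K|\leq K_{fr}$ for each gluon energy.

The shadowing term is integrated over the gluon spectrum up to an energy $p_0$,
which is a fixed fraction of the beam energy. At fixed $b$ it is
\beq
\Gamma_g=\frac12\,\Re\int_0^{p_0}\frac{dp}p
\int\limits_{z_1<z_2}dz_1dz_2\,\rho(z_1)\rho(z_2)\,K .
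\eeq
The softest gluons are never frozen, and Ref.~\cite{source} argues that this
term grows logarithmically with energy. If $\sigma$ is taken independent of
$p$, Eq.~(\ref{Krep}) allows us to integrate over $p$ exactly.

The positive measure $\frac12\int_{z_1<z_2}\rho\rho\,\Lambda_{12}$ has the total
weight
\beq
a=2\int d^2r\,|\Psi_{qg}|^2\left(\tau\sigma-1+e^{-\tau\sigma}\right).
\eeq
We denote normalized averages over it by a bar. To find $\overline Y$, insert
$H$ at a point $z$ as in Eq.~(\ref{marg}), and integrate over $z_1<z<z_2$:
\begin{align}
a\,\overline Y&=2\int dz\,\bigl\la(1-e^{-\tau_+\sigma})\Psi_{qg}\bigr|H
\bigl|(1-e^{-\tau_-\sigma})\Psi_{qg}\bigr\ra
\nonumber\\
&=2\int dz\,\tau_+(z)\,\tau_-(z)\int d^2r\,|\Psi_{qg}|^2\,|\nabla\sigma|^2\,
e^{-\tau\sigma}.
\end{align}
The second line follows by integration by parts. Here $H\Psi_{qg}=0$ for
$r\neq0$, and the boundary term at $r=0$ vanishes because $\sigma=O(r^2)$.
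Equation~(\ref{supp}) and Jensen's inequality give
\beq
\frac1{2a}\int\limits_{z_1<z_2}dz_1dz_2\,\rho(z_1)\rho(z_2)\,K_{fr}\,
\ln\frac{4(z_2-z_1)}{r_0^2}\ \leq\ \overline{\ln Y}\ \leq\ \ln\overline Y .
\label{lnY}
\eeq
The same two facts, Eq.~(\ref{supp}) and $\overline Y<\infty$, show that
$|\ln Y|$ is integrable.

In terms of the cosine integral,
$\int_{p'}^{p_0}(dp/p)\cos(Y/2p)={\rm Ci}(Y/2p')-{\rm Ci}(Y/2p_0)$.
The first term is bounded by a multiple of $1+|\ln(Y/2p_0)|$, so its average
vanishes as $p'\to0$. For the second we use
${\rm Ci}(\theta)=\gamma_E+\ln\theta-\int_0^\theta dt\,(1-\cos t)/t$, where
$\gamma_E$ is Euler's constant and the last integral lies between $0$ and
$\theta$. The result is
\beq
\Gamma_g=a\left[\ln2p_0-\gamma_E-\overline{\ln Y}\,\right]+R,\qquad
0\leq R\leq\frac{a\,\overline Y}{2p_0}.
\label{log}
\eeq
This proves the logarithmic growth, with the frozen value $a$ as its
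coefficient. Equations (\ref{lnY}) and (\ref{log}) bound the one-gluon
shadowing from both sides at every energy by averages over frozen dipoles.
They need neither a quadratic dipole cross section nor a constant density.

In DIS the gluon is radiated by a small $\bar qq$ pair, and the vertex contains
$\sigma\,\partial_i\Psi_{qg}$. One has
\beq
\partial_i\left(\frac{r_j}{r^2}\,e^{-\omega r^2/2}\right)=
-\left[\left(r_ir_j-\frac{r^2}2\delta_{ij}\right)\frac{2+\omega r^2}{r^4}
+\frac\omega2\,\delta_{ij}\right]e^{-\omega r^2/2}.
\eeq
The traceless part gives a positive vertex, with $\ell=2$ and
$\chi=(\sigma/r^2)(2/r^2+\omega)$, and obeys Eq.~(\ref{Krep}). The trace is an
$S$-wave, for which we have only the weaker error bound of Sect.~\ref{long}.

\section{Summary}

For oscillator wave functions and a non-negative spectrum of exchanged momenta,
Gribov's series is a sum of positive weights multiplied by phases, and the
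weights add up to the frozen dipole formula. That formula therefore bounds the
inelastic correction at every energy. It also gives the exact maximal error of
any partial sum, so that the hadronic representation becomes a convergent
method with a known accuracy. The same positivity bounds the $P$-wave shadowing
of transverse photons and the shadowing of soft gluons.

These are exact statements within the dipole model of Sect.~\ref{model}. We
have not proved them for anharmonic wave functions, for a baryon with two
different oscillator frequencies, or for amplitudes with a real part.
Fock states with more than one gluon were not considered.

\end{document}
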